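# Evolving a free boundary metric in AdS/CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compère and Marolf made the boundary metric of AdS$_{d+1}$ dynamical by imposing the Neumann condition $T_{ij}=0$. That this condition defines a nonlinear evolution has been known only for $d=3$. We prove it for every odd $d$. Any smooth solution of the vacuum constraints that extends evenly across conformal infinity has a local Neumann development, which is unique up to isometry and depends continuously on the data. Evenness is also necessary, and no smallness, symmetry, analyticity or further corner condition is required. The proof uses a wave gauge in which Einstein's equations preserve parity and can be prolonged to regular wave equations. The evolution conserves the Compère–Marolf symplectic structure, and we give explicit infinite-dimensional families of data for each odd $d\ge5$. For even $d\ge4$ we show that $T_{ij}=0$ does not determine the boundary metric locally.

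## 1 Introduction

In AdS/CFT the metric of the field theory is usually a fixed source. With unit AdS radius, the bulk metric obeys $\hat R_{\mu\nu}=-d\,\hat g_{\mu\nu}$, and the source $g_{(0)}$ is the leading term of the Fefferman–Graham expansion

$$\hat g=\frac{dr^2+g_r}{r^2},\qquad g_r=g_{(0)}+r^2g_{(2)}+\dots+r^dg_{(d)}+r^d\log r^2\,\tilde g_{(d)}+\dots \tag{1.1}$$

The logarithm is absent for odd $d$. Compère and Marolf [1] proposed to let $g_{(0)}$ vary. The renormalized action is then stationary when the boundary stress tensor vanishes,

$$T_{ij}=0, \tag{1.2}$$

and the dual theory is the gravity induced by the CFT. Their main result was that counterterms make the symplectic structure finite and conserved for $d=2,3,4$. Finiteness was later extended to general $d$ [2,3].

A finite symplectic structure does not show that the theory has solutions, or that initial data determine them. For $d=3$, Souêtre [4] proved local existence and uniqueness using Friedrich's conformal equations [5], and Wald and Wang [6] studied the resulting phase space. Friedrich's method is specific to four bulk dimensions, and [4] lists higher dimensions as an open problem. The higher-dimensional theorem of Enciso and Kamran [7] concerns a prescribed boundary metric and data close to AdS.

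The difficulty is already visible for a transverse traceless perturbation of Poincaré AdS, which obeys

$$\Big(\eta^{ij}\partial_i\partial_j+\partial_z^2+\frac mz\,\partial_z\Big)\psi=0,\qquad m:=1-d. \tag{1.3}$$

The energy has weight $z^{m}$ and diverges on Neumann modes. This equation lies outside the Breitenlohner–Freedman window, where self-adjoint extensions [8] and twisted energies [9] allow Neumann conditions. Beyond that window, renormalized norms are in general indefinite [10] and give no estimate.

We will show that the nonlinear Neumann problem is nevertheless well posed for all odd $d$. For such $d$, condition (1.2) says that the metric is even in $z$. The operator $D=z^{-1}\partial_z$ maps even solutions of (1.3) to even solutions with $m$ replaced by $m+2$. After finitely many steps one reaches an ordinary radial wave equation, which has a positive energy. The main task is to find a form of the full Einstein equations, and of their Bianchi identities, in which this mechanism works without loss of derivatives.

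Several ingredients have precedents. The shift of $m$ is the classical recursion for the Euler–Poisson–Darboux equation [11]. The resemblance between an AdS boundary and the axis of a sphere of negative dimension is familiar from [12], and evenness is central to linear scattering theory [13,14].

The closest work in method is that of Kamiński [15]. He solved the obstruction-tensor equation in even spacetime dimension using triangular wave systems like those in our appendix. He also propagated the conformally Einstein condition from slices that cross the conformal boundary, starting from constrained high-order jets of the metric. That suggests a second route for odd $d$, which to our knowledge has not been applied to (1.2). Our proof starts from ordinary Cauchy data and does not use his results.

Section 2 rewrites (1.2) as a parity condition and states the theorem. Section 3 proves it, using an existence result for singular wave equations established in appendix A. Section 4 discusses the symplectic structure, constructs examples, and treats even $d$.

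## 2 Neumann conditions and parity

### 2.1 Even metrics

Let $(x^i,z)$ be coordinates near the boundary $z=0$. A smooth function on $z\ge0$ is *even* or *odd* if its extension with that parity is smooth. A tensor is even if it extends smoothly and invariantly under $z\to-z$. Its components then have the parity of their number of $z$ indices. The operators

$$D=z^{-1}\partial_z,\qquad \theta=z\partial_z,\qquad B_\mu=\partial_z^2+\mu D$$

preserve even functions and satisfy

$$B_\mu=(\theta+\mu+1)D,\qquad D\theta=(\theta+2)D,\qquad DB_\mu=B_{\mu+2}D. \tag{2.1}$$

We assume that $g=z^2\hat g$ is a smooth metric up to the boundary, with $g^{zz}=1$ there. A chart is *even* if $g$ is even in it. In that case

$$g^{ij}=a^{ij},\qquad g^{iz}=z\,b^i,\qquad g^{zz}=1+z^2e, \tag{2.2}$$

with $a,b,e$ even.

Any two even charts are related by a map that commutes with the reflection (compare [13]). To see this, note that a Fefferman–Graham coordinate $r=z\exp\omega$ solves

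$$2\nabla z\cdot\nabla\omega+z\,(|\nabla\omega|^2+e)=0$$

with $\omega$ prescribed at $z=0$. This equation is non-characteristic and reflection invariant, so $\omega$ is even. The gradient flow of $r$ in the metric $r^2\hat g$, which supplies the other coordinates in (1.1), also respects the reflection. Each even chart is therefore related in the stated way to one fixed Fefferman–Graham chart, and that chart is even. The argument holds for Riemannian metrics as well.

We use the following standard facts [16,17]. For a smoothly compactified Einstein metric and odd $d$, one has $T_{ij}=\frac{d}{16\pi G}g_{(d)ij}$, and all odd Taylor coefficients of $g_r$ vanish exactly when $g_{(d)}=0$. Hence **for odd $d$, an Einstein metric has even charts if and only if $T_{ij}=0$.** For even $d$, evenness instead expresses the absence of the logarithm in (1.1).

### 2.2 Initial data

Let $\Sigma$ be a compact $d$-manifold with boundary, and let $(\hat h,\hat K)$ solve the vacuum constraints with $\Lambda=-d(d-1)/2$ in its interior. We call the data *even* if each boundary point has a chart $(y^A,z)$ in which

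$$h=z^2\hat h\quad\text{is an even Riemannian metric},\qquad k=z\hat K\quad\text{is an even tensor}.$$

The Hamiltonian constraint gives $h^{zz}=1$ at $z=0$. The momentum constraint reads

$$z\,(\nabla^qk_{pq}-\partial_p\operatorname{tr}k)=(d-1)\,k_{pq}\nabla^qz, \tag{2.3}$$

where $p,q$ are indices on $\Sigma$. Thus $k^{zz}$ vanishes at $z=0$, and both $(h^{zz}-1)/z^2$ and $k^{zz}/z^2$ are smooth and even. By section 2.1 we may use a single defining function $z$ on all of $\Sigma$.

An *even development* is an Einstein spacetime with even charts, together with an embedding of $\Sigma$, smooth up to the boundary, that induces the data. Near the boundary we require $\Sigma$ to be the surface $t=0$ of an even chart with $x^i=(t,y^A)$.

The data on such a surface are always even. Indeed, if $n$ and $K$ are its unit normal and extrinsic curvature for $g$, then

$$k=K-z^{-1}n(z)\,h. \tag{2.4}$$

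In particular, for odd $d$ every Fefferman–Graham time slice of a Neumann solution carries even data. Our main result is the converse.

**Theorem.** *Let $d\ge3$ and let $(\Sigma,\hat h,\hat K)$ be even data.*

1. *For some $\varepsilon>0$ there is an even development on $(-\varepsilon,\varepsilon)\times\Sigma$ of the form*
$$\hat g=\sigma^{-2}(-d\tau^2+h_\tau), \tag{2.5}$$
*with $h_\tau$ even and $\sigma$ an odd defining function.*
2. *Suppose the data of two even developments agree on an open set $U\subset\Sigma$, which may meet $\partial\Sigma$. Then neighborhoods of $U$ are isometric, by a map that fixes $U$ and is smooth up to the boundary.*
3. *If a sequence of even data $(h,k)$, with common even charts, converges in $C^\infty$ to the given data, then the developments eventually exist for a common $\varepsilon$, and $(h_\tau,\sigma)$ converges in $C^\infty$.*

*For odd $d$ these are precisely the developments with $T_{ij}=0$.*

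No boundary data are prescribed. The conformal class of $g_{(0)}$ is determined by the evolution.

## 3 The evolution problem

### 3.1 The reduced equations

Unhatted operations refer to $g=z^2\hat g$. The conformal transformation of the Ricci tensor gives

$$\hat R_{\mu\nu}+d\,\hat g_{\mu\nu}=E_{\mu\nu}+\varphi\, g_{\mu\nu}, \tag{3.1}$$

where

$$S_{\mu\nu}=z^{-1}\nabla_\mu\nabla_\nu z,\qquad E_{\mu\nu}=R_{\mu\nu}-mS_{\mu\nu},\qquad \varphi=z^{-1}\Box z-d\,e .$$

We choose the gauge

$$\hat\Box x^i=0,\qquad \hat\Box\log z=-d, \tag{3.2}$$

which Poincaré coordinates satisfy. Put $\Box_m=\Box+mz^{-1}\nabla_{\nabla z}$, so that $\hat\Box=z^2\Box_m$ on scalars. Since $\hat\Box\log z=z^2\varphi-d$, condition (3.2) is the vanishing of the vector field with components

$$W^i=\Box_mx^i,\qquad W^z=z\varphi .$$

Both $W^i$ and $\varphi$ are smooth and even for any metric (2.2). Our reduced Einstein equation is

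$$E_{\mu\nu}+\nabla_{(\mu}W_{\nu)}=0. \tag{3.3}$$

To expand it, we use the Ricci identity in the form

$$\Box_m\nabla_\mu f=\nabla_\mu\Box_mf+\big(E_{\mu\nu}+mz^{-2}\partial_\mu z\,\partial_\nu z\big)\nabla^\nu f. \tag{3.4}$$

Set $\chi=m/z+ze$, so that $\Box_mz=W^z+\chi$. On scalars, $\Box_m=P+W^\alpha\partial_\alpha$, where

$$P=g^{\alpha\beta}\partial_\alpha\partial_\beta+\chi\partial_z=B_m+a^{ij}\partial_i\partial_j+2b^i\partial_i\theta+e\,\theta^2 .$$

Apply $\Box_m$ to the scalars $g^{\mu\nu}=\nabla x^\mu\cdot\nabla x^\nu$, using (3.4) and

$$\nabla^{(\mu}W^{\nu)}=g^{\alpha(\mu}\partial_\alpha W^{\nu)}-\tfrac12W^\alpha\partial_\alpha g^{\mu\nu}.$$

All terms containing $W$ cancel, and (3.3) becomes

$$Pg^{\mu\nu}=2\langle\nabla^2x^\mu,\nabla^2x^\nu\rangle+2mz^{-2}g^{z\mu}g^{z\nu}+2\delta_z^{(\mu}g^{\nu)\alpha}\partial_\alpha\chi. \tag{3.5}$$

Here $\nabla^2$ is the Hessian and brackets denote full contraction.

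With $Q=z^{-1}\nabla z\cdot\nabla=D+b^i\partial_i+e\theta$, we have

$$P(zb^i)=z(P+2Q)b^i+\chi b^i,\qquad P(z^2e)=z^2(P+4Q)e+2(g^{zz}+z\chi)e,$$

$$g^{i\alpha}\partial_\alpha\chi=(ze-m/z)b^i+z\nabla^ie,\qquad g^{z\alpha}\partial_\alpha\chi=(e-m/z^2)g^{zz}+z^2Qe .$$

When these are inserted in (3.5), the singular potentials cancel. We are left with

$$\begin{aligned}
Pa^{ij}&=2\langle\nabla^2x^i,\nabla^2x^j\rangle+2m\,b^ib^j,\\
(P+2Q)\,b^i&=2\langle\nabla^2x^i,S\rangle+2m\,e\,b^i+\nabla^ie,\\
(P+2Q)\,e&=2\langle S,S\rangle-2d\,e^2 .
\end{aligned}\tag{3.6}$$

We now isolate the structure needed to solve these equations. A system for even, vector-valued unknowns $u=(v,w)$ is *admissible* if it has the form

$$\begin{aligned}
(B_m+A)\,v&=F_1(u,\partial_iv,\theta u)+z^2F_2(u,\partial_iu,\theta u,Dv),\\
(B_{m+2}+A)\,w&=F_3(u,\partial_iu,\theta u,Dv),
\end{aligned}\tag{3.7}$$

where $A=A^{ij}(u)\partial_i\partial_j+2A^i(u)\partial_i\theta+A^\circ(u)\theta^2$ has scalar coefficients. All these functions are smooth, and they may also depend on $x$ and evenly on $z$.

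**Proposition.** *Give smooth even Cauchy data for (3.7) near the origin of $t=0$, with $A^{ij}=\eta^{ij}$ at the origin. Then there is a unique smooth even solution near the origin. Nearby data have solutions on a common neighborhood, and these depend continuously on the data in $C^\infty$.*

The proof is in appendix A. Let us check that (3.6) is admissible with $v=a$ and $w=(b,e)$.

Let $\mathcal A$ denote the smooth functions of $(z^2,u,\partial_iu,\theta u,Da)$. Each $g_{\mu\nu}$ is a smooth function of $(z^2,u)$, multiplied by $z$ if it has exactly one $z$ index. The derivatives $\partial_\gamma g^{\alpha\beta}$ are

$$\begin{aligned}
\text{even:}&\quad \partial_ka^{ij},\quad b^i+\theta b^i,\quad z^2\partial_ke,\\
\text{odd:}&\quad zDa^{ij},\quad z\partial_kb^i,\quad z(2e+\theta e).
\end{aligned}$$

Each Christoffel symbol therefore lies in $\mathcal A$ or $z\mathcal A$, according to its parity.

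In the first equation of (3.6), odd factors occur in pairs. Any term containing $Da$, $\partial_kb$ or $\partial_ke$ thus carries a factor $z^2$, as (3.7) requires.

For the other two equations, $S_{ij}=-\Gamma^z_{ij}/z$ and $S_{zz}=-\Gamma^z_{zz}/z$ lie in $\mathcal A$. The identity

$$g^{zz}S_{zi}+zb^jS_{ji}=\frac{\partial_ig^{zz}}{2z}=\frac z2\,\partial_ie$$

shows that $S_{zi}\in z\mathcal A$. Both right-hand sides therefore lie in $\mathcal A$, as does $(Q-D)w$. This proves admissibility.

### 3.2 Conservation of the gauge conditions

Suppose that (3.3) holds. By (3.1), $\hat R_{\mu\nu}+d\,\hat g_{\mu\nu}=-\frac12V_{\mu\nu}$, with

$$V_{\mu\nu}=2\nabla_{(\mu}W_{\nu)}-2\varphi g_{\mu\nu}.$$

In terms of $g$, the contracted Bianchi identity of $\hat g$ reads

$$\nabla^\mu V_{\mu\nu}-\tfrac12\partial_\nu\operatorname{tr}V+mz^{-1}V_{\mu\nu}\nabla^\mu z=0 .$$

Using $\nabla^\mu z\,\nabla_\nu W_\mu=\partial_\nu(z\varphi)-zS_{\mu\nu}W^\mu$, this reduces to

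$$\Box_mW_\nu+E_{\mu\nu}W^\mu=mz^{-1}\varphi\,\partial_\nu z .$$

Combining it with (3.4) gives, for any function $f$,

$$\Box_m\big(W(f)\big)=W(\Box_mf)+2\langle\nabla W,\nabla^2f\rangle+2m\varphi\,Qf .$$

Take $f=x^i$ and $f=z$. In the second case the terms proportional to $\varphi/z$ cancel, and we find

$$\begin{aligned}
PW^i&=2\langle\nabla W,\nabla^2x^i\rangle+2m\,b^i\varphi,\\
(P+2Q)\,\varphi&=2\langle\nabla W,S\rangle+2m\,e\varphi+W(e).
\end{aligned}\tag{3.8}$$

This is a homogeneous linear system for $v=W^i$ and $w=\varphi$. The tensors $\nabla^2x^i$ and $S$ are smooth and even, so $\partial_zW^k$ and $\partial_kW^z$ are multiplied by odd functions. They therefore enter only as $\theta W^k$ and $z^2\partial_k\varphi$, while $\partial_zW^z=\varphi+\theta\varphi$.

Hence (3.8) is admissible. By the Proposition, $W$ vanishes near the origin if $W=\partial_tW=0$ initially.

### 3.3 Existence and uniqueness

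Near an interior point of $\Sigma$, local existence, uniqueness up to isometry and continuous dependence are classical [18]. Fix a boundary point, and choose an even chart centered there with $h^{AB}=\delta^{AB}$ at the origin.

**Local existence.** At $t=0$ set $g=-dt^2+h$ and

$$\begin{aligned}
\partial_tg^{pq}&=-2k^{pq},&\qquad \partial_tg^{tt}&=2\operatorname{tr}k,\\
\partial_tg^{tA}&=-\Delta_hy^A-m\,b^A,&\qquad \partial_tg^{tz}&=-\Delta_hz+d\,ze .
\end{aligned}\tag{3.9}$$

By (2.4), the first condition reproduces $\hat K$. The other three are equivalent to $W=0$ at $t=0$, because

$$\Box x^\mu=\partial_\alpha g^{\alpha\mu}-\tfrac12g^{\alpha\mu}g_{\beta\gamma}\partial_\alpha g^{\beta\gamma}.$$

The resulting Cauchy data for $(a,b,e)$ are smooth and even. For $e$ and $\partial_te=-2k^{zz}/z^2$, this was shown below (2.3). The Proposition now gives an even solution of (3.6).

The vacuum constraints say that $(V_{\mu\nu}-\frac12g_{\mu\nu}\operatorname{tr}V)n^\mu=0$ at $t=0$. Since $W=0$ there, the left side equals $\partial_tW_\nu$. Section 3.2 then gives $W=0$ in a neighborhood, so $\hat g$ is Einstein.

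**Local uniqueness.** Take any even development, with an even chart in which $\Sigma$ is $t=0$. By section 2.1, applied to $\hat h$, we may arrange that the chart restricts to $(y,z)$ on $\Sigma$ and that $g=\eta$ at the origin. Solve

$$\Box_mx'^i=0,\qquad \Box_m\omega=-\varphi,$$

with the even data

$$t'=0,\quad y'=y,\quad \omega=0,\qquad n(t')=1,\quad n(y')=0,\quad n(\omega)=-n(z)/z .$$

These linear equations are admissible, with no $w$ component, so their solutions are even. Thus $(x',z'=z\exp\omega)$ is an even chart obeying (3.2).

In this chart the metric solves (3.6), and the rescaled metric equals $-dt'^2+h$ on $\Sigma$. Its first time derivative is fixed to be (3.9) by $\hat K$ and by $W=0$. The Proposition shows that it coincides with the solution just constructed.

**Patching.** In each local development, define $\sigma$ by $\hat\Box\log\sigma=-d$, with $\sigma=z$ and vanishing normal derivative on $\Sigma$. Near the boundary we take the odd solution $\sigma=z'$.

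Use Gaussian normal coordinates for $\sigma^2\hat g$ based on $\Sigma$. This construction commutes with the reflection, so geodesics starting on $\partial\Sigma$ stay in the boundary, and the metric takes the form (2.5). By local uniqueness, the germ of $(h_\tau,\sigma)$ at each point of $\tau=0$ depends only on the germ of the data. This proves part 2.

Cover $\Sigma$ by finitely many compact sets, each contained in one local development. For small $\varepsilon$ the local expressions (2.5) agree on overlaps, which proves part 1.

Each step uses the Proposition, the classical interior theory, geodesic flow or the inverse function theorem. Each is continuous in $C^\infty$, on neighborhoods whose size is controlled by finitely many derivatives of the data. The same cover and the same $\varepsilon$ therefore work for nearby data, which proves part 3. $\square$

## 4 The dynamics of the Neumann theory

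### 4.1 The symplectic structure

Let $d$ be odd, and consider a family of Neumann solutions in common even charts. The Einstein–Hilbert symplectic current $\omega^\mu$ is built covariantly from $\hat g$ and its variations, with density $z^{-d-1}\sqrt{-g}$. The Laurent series of $\omega^t$ thus contains only even powers of $z$, and that of $\omega^z$ only odd powers. It follows that

$$\int_{\Sigma\cap\{z>\epsilon\}}\omega^t=\sum_{j\ \rm odd}c_j\,\epsilon^{-j}+\Omega+O(\epsilon).$$

The flux through $z=\epsilon$ has no $\epsilon^0$ term, so the finite part $\Omega$ is conserved.

By the same counting, covariant corner terms at $z=\epsilon$ contain only odd powers of $\epsilon$. This applies to the counterterms of [1], to the corner terms produced by even diffeomorphisms, and to the term relating the covariant and canonical currents [19]. None of them changes $\Omega$.

The renormalized structure $\Omega_{Neu}$ has a finite limit [1,2], so that limit is $\Omega$. Up to the overall sign convention,

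$$\Omega_{Neu}=\frac1{16\pi G}\ \mathrm{f.p.}\!\int_\Sigma z^{1-d}\big(\delta_1\pi^{pq}\delta_2h_{pq}-\delta_2\pi^{pq}\delta_1h_{pq}\big),$$

where $\pi^{pq}=\sqrt h\,(k^{pq}-h^{pq}\operatorname{tr}k)$ and f.p. denotes the finite part. The evolution of even data therefore preserves the symplectic structure of [1].

### 4.2 Wormhole data for odd $d\ge5$

One might fear that even data are scarce. For $d=3$, no nontrivial linearized Neumann perturbation of global AdS is tangent to a family of exact solutions [6]. We now exhibit large families of data in all the new odd dimensions.

Let $y^A$ be coordinates on a torus $T^{d-1}$, and take

$$\hat K=0,\qquad \hat h=z^{-2}\Big(\frac{dz^2}{f(z)}+\sum_A\exp\big(2\beta_A(z)\big)\,(dy^A)^2\Big),$$

where the $\beta_A$ are smooth and even, with $\beta_A(0)=0$ and $\sum_A\beta_A=0$. The only constraint is $R[\hat h]=-d(d-1)$, which reads

$$zf'-d\,f-z\Psi'f=-d,\qquad \Psi(z)=\frac1{d-1}\int_0^z s\,|\beta'(s)|^2\,ds .$$

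Its solutions are

$$f=-d\,z^d\exp(\Psi)\,I,\qquad I'=z^{-d-1}\exp(-\Psi).$$

Since $d$ is odd, $I'$ contains only even powers of $z$. Choose the primitive $I$ whose Laurent series has no constant term. Then $f$ is smooth and even, with $f(0)=1$.

The function $I$ increases from $-\infty$. If it is positive somewhere, $f$ has a simple first zero $z_0$. Near $z_0$, the coordinate $z$ is a smooth even function of signed proper distance, so two copies of $0\le z\le z_0$ join smoothly. This gives even data on $[-1,1]\times T^{d-1}$ with two conformal boundaries.

To see that this occurs, let $p=2\lfloor d/4\rfloor$, so that $2p<d<4p$. Take $\beta$ to be $z^p$ times a nonzero constant vector. Then $\Psi=\alpha z^{2p}$ with $\alpha>0$, and

$$I(\infty)=\mathrm{f.p.}\!\int_0^\infty z^{-d-1}\exp(-\alpha z^{2p})\,dz=\frac{\alpha^{d/2p}}{2p}\,\Gamma\Big(-\frac d{2p}\Big)>0,$$

because $\Gamma$ is positive on $(-2,-1)$. Thus $I(z_1)>0$ for some finite $z_1$. This condition is open under smooth even changes of $\beta$ on $[0,z_1]$. We obtain a family with $d-2$ free functions, which need not be analytic.

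The boundary geometry of these solutions is nontrivial. By uniqueness the development is time symmetric, so we may choose $g_{(0)}$ with a flat, totally geodesic initial torus. Since $f=1+O(z^4)$, on this torus $g_{(2)AB}=\beta_A''(0)\delta_{AB}$.

Now $-g_{(2)}$ is the Schouten tensor of $g_{(0)}$ [16]. The Gauss equation then gives the boundary Weyl tensor

$$C_{ABAB}=\beta_A''(0)+\beta_B''(0)\qquad(A\ne B).$$

The boundary is therefore not conformally flat whenever $\beta''(0)\neq0$, which is the generic case in our family.

### 4.3 Even $d$

For even $d$, the Theorem solves the problem with boundary condition $\tilde g_{(d)}=0$. This is the field equation of the integrated conformal anomaly [17,20]. The condition $T_{ij}=0$, with the counterterms of [1], behaves differently: for $d\ge4$ it does not determine $g_{(0)}$ locally.

For any smooth $f(t)\ge0$, consider

$$\hat g=\frac{dr^2-N^2dt^2+|dy|^2}{r^2},\qquad N=1+f(t)\,(|y|^2+r^2). \tag{4.1}$$

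The time slices are totally geodesic, with hyperbolic metric $\hat h$. On each of them the Hessian of the lapse $N/r$ is $(N/r)\hat h$. Hence (4.1) has constant curvature $-1$ for every $f$.

Let $\gamma=g_r/r^2$ be the metric at fixed $r$, and put $\lambda=2r^2f/N$. Its sectional curvature is $-\lambda$ in the $(t,y^A)$ planes and zero in the spatial planes, so its Einstein tensor has $G^t{}_t=0$ and $G^A{}_B=(d-2)\lambda\,\delta^A_B$. The extrinsic curvature has $K^t{}_t=1-\lambda$ and $K^A{}_B=\delta^A_B$. Therefore

$$K^i{}_j-K\delta^i_j+(d-1)\delta^i_j-\frac{G^i{}_j}{d-2}=0$$

at every $r$. The Brown–York tensor cancels exactly against the first two counterterms.

The logarithmic counterterm contributes a multiple of the obstruction tensor [20], which vanishes because these metrics are conformally flat. What remains of $T^i{}_j$ is the limit of

$$\sum_{2\le k<d/2}r^{2k-d}\,\mathcal T_k[g_r]^i{}_j,$$

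where $\mathcal T_k$ is the variation of the counterterm with $2k$ derivatives. This limit is finite by the definition of the counterterms.

After a reparametrization of $t$, each $g_r$ belongs to the same family as $g_{(0)}$. If some $\mathcal T_k$ did not vanish identically on this family, the smallest such $k$ would produce a divergence. Thus they all vanish, and $T_{ij}=0$ for every $f$.

Now choose $f=0$ for $t\le0$ and $f>0$ for $t>0$. The solution agrees with Poincaré AdS, including its flat boundary metric, for all $t\le0$. Yet

$$R[g_{(0)}]=-\frac{4(d-1)f}{1+f|y|^2}$$

is nonzero at every later point.

The two futures differ locally by a boundary Weyl transformation. For odd $d$ this is a gauge transformation, but for even $d$ the anomaly removes Weyl transformations from the gauge group [1]. Local Cauchy uniqueness for the boundary metric therefore fails. The example has noncompact slices, so it does not exclude a global uniqueness statement for compact ones.

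## 5 Discussion

We have shown that the Compère–Marolf Neumann condition defines a deterministic nonlinear theory for every odd $d\ge3$. Its initial data are the even solutions of the vacuum constraints, and parity replaces the usual infinite sequence of corner conditions.

There is no conflict with the uniqueness of self-adjoint extensions found in [8]. The Neumann modes lie outside the Hilbert space used there, and our positive norms are not conserved. For the same reason, the theorem says nothing about the absence of ghosts or about long-time stability. It is local in time, and we have not tried to minimize the regularity of the data.

The mixed conditions of [1], which equate $T_{ij}$ to a local tensor built from $g_{(0)}$, are not covered. They introduce odd terms at order $z^d$. Since $D^{(d-1)/2}z^d$ is proportional to $z$, it seems natural to treat them as Robin conditions for the prolonged equations below.

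## A Even solutions of singular wave equations

This appendix proves the Proposition. We use the standard energy estimate for a scalar wave equation and the Sobolev product and composition estimates [21].

### A.1 Norms

Put $L=d$ and $M=m+2L=d+1$. Identify even functions of $z$ with smooth rotation-invariant functions of $Z\in\mathbb R^{M+1}$, where $z=|Z|$. Then $B_M=\Delta_Z$ and $\theta=Z\cdot\partial_Z$.

We work in the truncated cone

$$0\le t\le T\le R/4,\qquad |(y,Z)|\le R-2t.$$

Negative times are treated in the same way. For small $R$ and for $u$ near its initial value, $A^{ij}-\eta^{ij}$, $zA^i$ and $z^2A^\circ$ are small. Then $B_M+A$ is a regular wave operator, and the sides of the cone are spacelike and contribute to energy estimates with the favorable sign. Sobolev norms are taken on the balls at fixed $t$.

Integrating $\Delta_Zf=z^{-M}\partial_z(z^{M+1}Df)$ gives

$$Df(y,Z)=\int_0^1\lambda^M(\Delta_Zf)(y,\lambda Z)\,d\lambda .$$

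The substitution $Z\to\lambda Z$ has norm at most $\lambda^{-(M+1)/2}$ on $H^k$. Hence $D$, and so every $B_\mu$, maps $H^{k+2}$ to $H^k$ on invariant functions.

For $J=L$ or $L-1$, define

$$\|f\|_{s,J}=\sum_{j=0}^J\|D^jf\|_{H^{s-j}} .$$

The integer $s$ is taken so large that every Sobolev space below embeds in $C^2$.

Since $D$ is a derivation, the usual product and composition estimates hold for these norms. Smooth functions of $f$ are bounded and Lipschitz on bounded sets, provided $f$ takes values in a compact part of their domain. Their $(s+1,J)$ norm is at most $C(1+\|f\|_{s+1,J})$, with $C$ controlled by $\|f\|_{s,J}$.

From (2.1) we also have

$$\|\partial_yf\|_{s-1,J}+\|\theta f\|_{s-1,J}+\|B_\mu f\|_{s-2,J}\le C\|f\|_{s,J},\qquad \|Df\|_{s-1,L-1}\le\|f\|_{s,L}, \tag{A.1}$$

$$\|f\|_{s-1,L}+\|\theta f\|_{s-1,L}+\|z^2f\|_{s,L}\le C\|f\|_{s,L-1}. \tag{A.2}$$

Only the terms with $j=L$ in (A.2) need comment. With $f_*=D^{L-1}f\in H^{s-L+1}$, they are

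$$D^Lf=Df_*,\qquad D^L\theta f=B_{2L-1}f_*,\qquad D^L(z^2f)=(\theta+2L)f_* .$$

These cost two, two and one derivative, as required.

### A.2 The linear equation

**Lemma.** *Let $\mu+2J=M$, and let $A$ have smooth even coefficients obeying the smallness condition above. For smooth even $q$ and Cauchy data, the equation $(B_\mu+A)f=q$ has a unique smooth even solution in the cone. The quantity $\mathcal N=\|f\|_{s,J}+\|\partial_tf\|_{s-1,J}$ satisfies*

$$\mathcal N(t)\le C_0\exp(Ct)\Big(\mathcal N(0)+C\int_0^t\|q\|_{s-1,J}\Big). \tag{A.3}$$

*Here $C_0$ is independent of $A$, and $C$ is controlled by the $(s-1,J)$ norms and spacetime $C^1$ norms of its coefficients.*

*Proof.* With $\kappa=-1/A^{tt}$, write the equation as

$$\partial_t^2f=\kappa B_\mu f+Yf-\kappa q. \tag{A.4}$$

The operator $Y$ has order two in $(\partial_i,\theta)$, has even coefficients, and contains at most one $\partial_t$. Any such operator obeys

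$$DY=Y^+D+Y',$$

where $Y^+$ replaces $\theta$ by $\theta+2$ and $Y'$ applies $D$ to the coefficients. By (2.1) we also have

$$D(\kappa B_\mu f)=\big[\kappa B_{\mu+2}+(D\kappa)(\theta+\mu+1)\big]Df .$$

Set $Y_{00}=Y$, let $Y_{jk}=0$ unless $0\le k\le j$, and define

$$Y_{j+1,k}=Y_{j,k-1}^++Y_{jk}'+\delta_{k,j+1}(D\kappa)(\theta+\mu+2j+1).$$

Since $B_{\mu+2j}=B_M-2(J-j)D$, induction shows that the functions $f_j=D^jf$ satisfy

$$\partial_t^2f_j=\kappa B_Mf_j-2(J-j)\kappa f_{j+1}+\sum_{k\le j}Y_{jk}f_k-D^j(\kappa q),\qquad 0\le j\le J. \tag{A.5}$$

This system closes at $j=J$ and has no singular coefficients. Each $Y_{jj}$ has the principal part of $Y$. The coefficients of $Y_{jk}$ involve at most $j$ applications of $D$ to those of (A.4).

Apply the energy estimate to $(f_j,\partial_tf_j)$ in $H^{s-j}\times H^{s-j-1}$. The coupling terms $f_{j+1}$ and $Y_{jk}f_k$, $k<j$, are bounded in $H^{s-j-1}$ by the sum of these energy norms. Summing over $j$ and using Gronwall's inequality proves (A.3), and hence uniqueness.

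For existence, regard the $f_j$ in (A.5) as independent unknowns, with data obtained by applying $D^j$ to the given data. Treat the coupling terms as sources and iterate. The same estimate makes this Volterra iteration converge on the whole cone, for every $s$. The solution is smooth, and it is rotation invariant by uniqueness.

It remains to show that $\delta_j=Df_j-f_{j+1}$ vanishes for $0\le j<J$. Apply $D$ to the $j$th equation of (A.5) and subtract the next one. The result is

$$\partial_t^2\delta_j=\kappa B_{M+2}\delta_j-2(J-j-1)\kappa\,\delta_{j+1}+(D\kappa)(\theta+M+1)\delta_j+\sum_{k\le j}Y^+_{jk}\delta_k .$$

This closes at $j=J-1$. It is a homogeneous system of the type (A.5), now with $Z\in\mathbb R^{M+3}$, and its data vanish. Hence $\delta_j=0$, and $f_0$ solves (A.4). $\square$

### A.3 The nonlinear equation

For $u=(v,w)$, put

$$\mathcal E_s(u)=\|v\|_{s,L}+\|\partial_tv\|_{s-1,L}+\|w\|_{s,L-1}+\|\partial_tw\|_{s-1,L-1}.$$

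By (A.1) and (A.2), $\mathcal E_s$ controls

- the coefficients of $A$ and the arguments of $F_1$ in the $(s-1,L)$ norm;
- the arguments of $F_2$ and $F_3$ in the $(s-1,L-1)$ norm;
- and consequently $z^2F_2$ in the $(s-1,L)$ norm.

These are the bounds required by the Lemma, with $(\mu,J)=(m,L)$ for $v$ and $(m+2,L-1)$ for $w$. Thus no derivative is lost.

Let $u^{(0)}$ be linear in $t$ with the given data. Define $u^{(n+1)}$ by the Lemma, with the same data and with the coefficients and sources of (3.7) evaluated on $u^{(n)}$.

Fix $s$ and a constant $\mathcal E_*$ exceeding both $2C_0\mathcal E_s|_{t=0}$ and $\sup_t\mathcal E_s(u^{(0)})$. For small $T$, depending on $\mathcal E_*$, (A.3) gives $\mathcal E_s(u^{(n)})\le\mathcal E_*$ by induction. The bound on $\partial_tu^{(n)}$ keeps the iterates near their initial values, so the smallness condition on $A$ persists.

Next subtract two consecutive equations, written in the form (A.4). The differences of coefficients multiply $B_\mu u^{(n)}$ or second derivatives of $u^{(n)}$ containing at most one $\partial_t$. These are bounded in the $(s-2,J)$ norm by (A.1). The Lipschitz estimates and (A.3) at order $s-1$ give

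$$\sup_t\mathcal E_{s-1}(u^{(n+1)}-u^{(n)})\le CT\,\sup_t\mathcal E_{s-1}(u^{(n)}-u^{(n-1)}).$$

The iteration therefore converges for small $T$.

Higher regularity holds on the same interval. Suppose that $\mathcal E_k(u^{(n)})$ is bounded uniformly in $n$ for some $k\ge s$. The product and composition estimates are linear in the highest norm, so the energy estimate for (A.5) gives

$$\mathcal E_{k+1}(u^{(n+1)})(t)\le C_k+C_k\int_0^t\Big(\mathcal E_{k+1}(u^{(n)})+\mathcal E_{k+1}(u^{(n+1)})\Big).$$

Gronwall's inequality, applied to the maximum over the first $n$ iterates, bounds $\mathcal E_{k+1}$ uniformly. By induction and interpolation the iterates converge in every $\mathcal E_k$. The equation then gives smoothness in $t$.

Finally, the difference estimate applies to any two smooth even solutions. It bounds $\mathcal E_{s-1}$ of their difference by a constant times its initial value, which proves uniqueness. The time $T$ and the higher bounds are uniform for nearby data, so interpolation gives continuous dependence in $C^\infty$. $\square$

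## References

[1] G. Compère and D. Marolf, *Setting the boundary free in AdS/CFT*, Class. Quant. Grav. 25 (2008) 195014, arXiv:0805.1902.

[2] A. Fiorucci and R. Ruzziconi, *Charge algebra in Al(A)dS$_n$ spacetimes*, arXiv:2011.02002.

[3] V. Chandrasekaran, É. Flanagan, I. Shehzad and A. Speranza, *A general framework for gravitational charges and holographic renormalization*, arXiv:2111.11974.

[4] L. Souêtre, *Geometric reflective boundary conditions for asymptotically Anti-de Sitter spaces*, arXiv:2507.20661.

[5] H. Friedrich, *Einstein equations and conformal structure: existence of anti-de Sitter-type space-times*, J. Geom. Phys. 17 (1995) 125.

[6] R. M. Wald and X. Wang, *Alternative boundary conditions in asymptotically anti-de Sitter spacetimes*, arXiv:2609.10805.

[7] A. Enciso and N. Kamran, *Lorentzian Einstein metrics with prescribed conformal infinity*, arXiv:1412.4376.

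[8] A. Ishibashi and R. M. Wald, *Dynamics in non-globally-hyperbolic static spacetimes III: anti-de Sitter spacetime*, Class. Quant. Grav. 21 (2004) 2981.

[9] C. M. Warnick, *The massive wave equation in asymptotically AdS spacetimes*, arXiv:1202.3445.

[10] T. Andrade and D. Marolf, *AdS/CFT beyond the unitarity bound*, arXiv:1105.6337.

[11] A. Weinstein, *On the wave equation and the equation of Euler–Poisson*, Proc. Symp. Appl. Math. 5 (1954) 137.

[12] M. Caldarelli, J. Camps, B. Goutéraux and K. Skenderis, *AdS/Ricci-flat correspondence and the Gregory–Laflamme instability*, arXiv:1211.2815.

[13] C. Guillarmou, *Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds*, Duke Math. J. 129 (2005) 1.

[14] A. Vasy, *Microlocal analysis of asymptotically hyperbolic and Kerr–de Sitter spaces*, Invent. Math. 194 (2013) 381.

[15] W. Kamiński, *Well-posedness of the ambient metric equations and stability of even dimensional asymptotically de Sitter spacetimes*, arXiv:2108.08085.

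[16] C. Fefferman and C. R. Graham, *The Ambient Metric*, Princeton University Press (2012), chapters 3 and 4.

[17] S. de Haro, K. Skenderis and S. N. Solodukhin, *Holographic reconstruction of spacetime and renormalization in the AdS/CFT correspondence*, Commun. Math. Phys. 217 (2001) 595.

[18] H. Ringström, *The Cauchy Problem in General Relativity*, European Mathematical Society (2009).

[19] G. A. Burnett and R. M. Wald, *A conserved current for perturbations of Einstein–Maxwell space-times*, Proc. R. Soc. Lond. A 430 (1990) 57.

[20] C. R. Graham and K. Hirachi, *The ambient obstruction tensor and Q-curvature*, arXiv:math/0405068.

[21] M. E. Taylor, *Partial Differential Equations III*, Springer (1996), chapters 13 and 16.
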